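\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\one{\mathbf{1}}
\newcommand\tmix{t_{\mathrm{mix}}}
\newcommand\trel{t_{\mathrm{rel}}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}

\title{Mixing time and cutoff for the Markov chain\\ on directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplest way to draw a random labelled directed acyclic graph (DAG) is the
Markov chain proposed in 2001 by Melan\c{c}on, Dutour and Bousquet-M\'elou: pick
an ordered pair of vertices and toggle the corresponding edge, unless this
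creates a cycle. To our knowledge, no polynomial bound on its mixing time was
known.

We determine this mixing time asymptotically. On $n$ vertices, the chain has a
cutoff in total variation at a constant times $n^4\log n$ steps, far beyond the
quadratic run lengths suggested by experiments. The slow variable is the order of
the labels: statistics that ignore the labels have relaxation time
$\Theta(n^2)$. The proof starts from a matrix encoding of DAGs. It requires
neither a monotone coupling of the chain nor an explicit eigenfunction.
\end{abstract}

\section{Introduction}

Directed acyclic graphs (DAGs) describe dependencies between the tasks of a
schedule, the shared subterms of an expression, or the variables of a Bayesian
network. Random DAGs serve to test algorithms on such objects and, in statistics,
to explore the space of models. They are often produced by a Markov chain that
adds or removes one edge at a time. This paper determines how long that chain has
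to be run when the target is the uniform distribution.

\subsection{Background on DAGs}

\paragraph{Counting}
Labelled DAGs were counted, exactly and asymptotically, by
Robinson~\cite{Robinson} and Stanley~\cite{Stanley}. Bender, Richmond, Robinson
and Wormald~\cite{BRRW} took the number of edges into account, and
Gessel~\cite{Gessel} the numbers of sources and sinks. P\'epin and
Viola~\cite{PV} counted DAGs with ordered out-edges. Their main tool is an
encoding by triangular matrices whose lowest non-zero entries draw a staircase,
and they suggest carrying it over to labelled DAGs.

\paragraph{Random sampling}
There are two families of samplers. The first relies on enumeration~\cite{KM15,
TVK, PV} and is well understood: Gabryelski, Go{\l}\c{e}biewski and
P\'epin~\cite{GGP} recently obtained an exact sampler that uses an asymptotically
optimal number of random bits. The second family consists of Markov chains,
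beginning with that of Melan\c{c}on, Dutour and Bousquet-M\'elou~\cite{MDB}.
Chains are popular because they are easily adapted to other targets, and the same
moves underlie the structure MCMC method for Bayesian networks~\cite{MY, KM17}.
Run lengths of order $n^2$ have been suggested on experimental grounds;
see~\cite{MDB} and the discussion in~\cite{KM15}. We know of no earlier proof that
the chain mixes in polynomial time.

\paragraph{Mixing times}
The closest results concern shuffling cards by adjacent transpositions.
Wilson~\cite{Wilson} found the order of its mixing time, and
Lacoin~\cite{Lacoin} proved that it has a \emph{cutoff}: the distance to
equilibrium falls from almost $1$ to almost $0$ in a time negligible compared with
the mixing time. Their proofs use a partial order preserved by the dynamics and
an explicit eigenfunction. We have neither for DAGs.

\subsection{Contributions}

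We prove that, for some constant $\kappa>0$ and every fixed
$\varepsilon\in(0,1)$, the relaxation time and the mixing time of the chain satisfy
\[
  \trel\sim\frac{n^4}{\pi^2\kappa}
  \qquad\text{and}\qquad
  \tmix(\varepsilon)=\frac{n^4\log n}{2\pi^2\kappa}+O(n^4\log\log n).
\]
We also prove that functions which are invariant under relabelling have
relaxation time $\Theta(n^2)$. An experiment that monitors the number of edges or
the height therefore sees only the quadratic time scale. The constant $\kappa$ is
obtained as a limit, and we do not compute its value.

The picture behind these results is that a uniform DAG is almost totally ordered
by reachability. In $n^2$ steps its shape is renewed, but a given vertex moves by
only a bounded number of places in this order. The labels thus diffuse along a
segment of length $n$, with diffusion constant $\kappa$.

The proof has three parts. We first adapt the encoding of~\cite{PV} to separate
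the shape from the labels, and show that the shape relaxes quickly. We then
compare the low spectrum of the chain with that of $n$ independent random walks,
losing only a factor $1+o(1)$ on the slowest modes. This gives the upper bound and
the existence of $\kappa$. Finally, we obtain the matching lower bound by a
version of Wilson's method that needs only a mean-square approximation of the
eigenfunction.

Several ingredients come from elsewhere. Cutting a random order at its posts goes
back to~\cite{ABBJ}, exponentially weighted couplings are used in~\cite{GPR}, and
the comparison of whole spectra follows~\cite{DSC}. Averaging the translates of a
local test function is an idea from the non-gradient method of Varadhan and
Quastel~\cite{Varadhan, Quastel}. The lower bound uses the forward and backward
martingales of Lyons and Zheng~\cite{LZ}.

\subsection{Outline of the paper}

Section~\ref{sec:def} defines the chain, states the main theorem and describes a
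decomposition of DAGs. Section~\ref{sec:matrix} presents the matrix encoding and
treats the shape. Section~\ref{sec:rel} gives the asymptotics of the relaxation
time, and Section~\ref{sec:mix} proves the cutoff.

\section{Definitions and decomposition}\label{sec:def}

\subsection{The chain}

Let $\Omega=\Omega_n$ be the set of DAGs on $[n]=\{1,\dots,n\}$ and let $\nu$ be
the uniform distribution on it. For $e\in[n]^2$, let $D^e$ be obtained from $D$ by
removing the edge $e$ if it is present and adding it otherwise. If this creates a
cycle or a loop, we set $D^e=D$ instead.

\begin{definition}[Toggle chain]
The toggle chain moves from $D$ to $D^e$, where $e$ is uniform in $[n]^2$. We
denote its transition matrix by $P$.
\end{definition}

The matrix $P$ is symmetric and irreducible. Since $P(D,D)\ge 1/n$, its
eigenvalues are at least $-1+2/n$. Let $d_t(D)$ be the total variation distance
between $P^t(D,\cdot)$ and $\nu$, and let $\tmix(\varepsilon)$ be the first $t$
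such that $\max_D d_t(D)\le\varepsilon$. The relaxation time $\trel$ is the
inverse of the smallest positive eigenvalue of $I-P$.

\begin{theorem}\label{thm:main}
There exist constants $\kappa,c>0$ such that, for every fixed
$\varepsilon\in(0,1)$,
\[
  \trel=\frac{n^4}{\pi^2\kappa}\bigl(1+O(n^{-c})\bigr),
  \qquad
  \tmix(\varepsilon)=\frac{n^4\log n}{2\pi^2\kappa}+O(n^4\log\log n).
\]
The chain induced on isomorphism classes has relaxation time $\Theta(n^2)$.
\end{theorem}

Throughout, $n$ is large, $L=\lceil\log^2 n\rceil$, and $C,c$ are positive
absolute constants that may change from line to line. A quantity is
\emph{negligible} if it is $O(n^{-k})$ for every $k$. Unless stated otherwise, $D$
has law $\nu$. We work with the operator $\cL=n^2(I-P)$, whose quadratic form is
\[
  \cE(f)=\frac12\sum_{e}\EE\bigl(f(D^e)-f(D)\bigr)^2 .
\]

A \emph{vertex function} is a function $g(D,v)$ that depends only on the
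isomorphism class of $D$ pointed at $v$. For such functions we write
\[
  \|g\|^2=\sum_v\EE\, g(D,v)^2,\qquad \cE(g)=\sum_v\cE\bigl(g(\cdot,v)\bigr).
\]
The chain commutes with relabelling, so the functions $g(\cdot,1)$ form a subspace
that is stable under $\cL$. Let $\lambda_n$ be the smallest positive eigenvalue on
this subspace, and define $\kappa_n$ by
\begin{equation}\label{eq:kappa}
  \frac{\pi^2\kappa_n}{n^2}=\lambda_n=\min_g\frac{\cE(g)}{n\Var g(D,1)} .
\end{equation}
For a function $u$ on an interval of integers, we write
$S(u)=\sum_j(u(j+1)-u(j))^2$.

\subsection{Decomposition at posts}

\begin{definition}[Levels, posts and pieces]
The \emph{level} $p(D,v)$ of a vertex $v$ is the number of its ancestors, $v$
included. A \emph{post} is a vertex of which every other vertex is an ancestor or
a descendant. The posts cut the other vertices into \emph{pieces}: those before
the first post, those between two consecutive posts, and those after the last one.
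\end{definition}

In any topological order, a post of level $i$ has position $i$, and a piece fills
the interval of positions left free between its posts. The levels of its vertices
lie in that same interval.

\begin{definition}[Spindles and windows]
A \emph{spindle} is a DAG with two distinguished vertices, its \emph{poles}, which
are its only source and its only sink. The other vertices are \emph{inner}.
Let $I$ be an interval containing the levels of at least two posts of a DAG, the
smallest being $\alpha$ and the largest $\beta$. The \emph{window} over $I$ is the
spindle induced by the vertices of levels $\alpha,\dots,\beta$.
\end{definition}

Let $\Omega^\circ_m$ be the set of spindles with inner vertex set $[m]$. In a
spindle, levels, posts and vertex functions refer to inner vertices only, so that
levels lie in $[m]$. We define $\cE^\circ$ like $\cE$, using the uniform
distribution on $\Omega^\circ_m$ and the toggles that stay in $\Omega^\circ_m$.

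Windows have the following \emph{substitution property}. If we replace a window
by any spindle with the same poles and inner vertices, and keep all other edges,
the graph stays acyclic, and $\alpha$, $\beta$ and the posts outside the window do
not change. In a uniform DAG or spindle, the window is therefore uniform given
$\alpha$, $\beta$, its poles, its inner vertices and all other edges.

For $1\le i<n$, let $\cG_i$ be the event that the positions $i$ and $i+1$ make up a
piece.

\begin{lemma}[Distribution of the posts]\label{lem:posts}
There exists $\theta<1$ such that the following holds for a uniform element of
$\Omega_n$ or of $\Omega_n^\circ$.
\begin{enumerate}
\item[(a)] The probability that $k$ given consecutive positions contain no post
  is at most $C\theta^k$.
\item[(b)] In $\Omega_n$, we have $\PP(\cG_i)\ge c$ and
  $|\Cov(\one_{\cG_i},\one_{\cG_j})|\le C\theta^{|i-j|}$.
\item[(c)] Take an interval of given length at distance at least $K$ from $0$ and
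  $n+1$, and record the positions of its posts relative to its left end. The law
  of this set changes by at most $C\theta^K$ in total variation if we change the
  interval, the value of $n$, or the model ($\Omega_n$ or $\Omega_n^\circ$).
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0,1,2$, let $m!\,2^{\binom{m+j}2}a_{j,m}$ be, respectively, the number of
DAGs on $[m]$, of DAGs on $[m]$ and one extra vertex which is the only sink, and of
spindles in $\Omega^\circ_m$. Put $Z_j(z)=\sum_m a_{j,m}z^m$ and
$\mathrm{Set}(z)=\sum_m z^m/(m!\,2^{\binom m2})$. It is
known~\cite{Robinson,Stanley,BRRW} that $Z_0(z)=1/\mathrm{Set}(-z)$, and that the
entire function $\mathrm{Set}(-z)$ has a unique zero $\rho\approx1.488$ of smallest
modulus, which is simple.

A DAG on $[m]$ with $k$ sinks can receive the extra sink in $2^{m-k}$ ways. Writing
$2^{-k}$ as a sum over marked sets of sinks, with weight $-1/2$ per mark, gives
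$Z_1(z)=\mathrm{Set}(-z/2)Z_0(z)$. If we mark disjoint sets of sources and sinks,
an isolated vertex gets total weight $1-\frac12-\frac12=0$. Hence, for $m\ge1$, the
series $\mathrm{Set}(-z/2)^2Z_0(z)$ counts the spindles whose inner graph has no
isolated vertex. There are at most $m|\Omega_{m-1}|2^{2m+1}$ other spindles, an
exponentially small proportion. With $\omega=\mathrm{Set}(-\rho/2)>0$, we get
\begin{equation}\label{eq:counts}
  a_{j,m}=C_0\,\omega^j\rho^{-m}\bigl(1+O(\theta^m)\bigr)\qquad(j=0,1,2)
\end{equation}
for some $C_0>0$ and $\theta<1$. Below we enlarge $\theta$ when necessary.

Let $R_j(z)=\sum_m r_{j,m}z^m$ be the corresponding series for graphs with no post
in $[m]$. The edges that jump over a post are arbitrary, so the normalised counts
multiply when we cut at a post. With $U=1+zZ_2$, this gives
\[
  U=\frac1{1-zR_2},\qquad Z_1=R_1U,\qquad Z_0=R_0+zR_1^2U .
\]
By~\eqref{eq:counts}, the functions $zR_2=1-1/U$, $R_1=Z_1/U$ and
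$R_0=Z_0-zZ_1^2/U$ are analytic at $\rho$; in the last one the two simple poles
cancel. They have non-negative coefficients and converge for $|z|<\rho$, so
Pringsheim's theorem gives $r_{j,m}=O(\theta^m\rho^{-m})$.

In $\Omega_n$, the probability that there are posts at $i_1<\dots<i_k$ is
\begin{equation}\label{eq:renewal}
  a_{1,i_1-1}\;a_{2,i_2-i_1-1}\cdots a_{2,i_k-i_{k-1}-1}\;a_{1,n-i_k}\,/\,a_{0,n}.
\end{equation}
To forbid further posts in one of the stretches, replace its factor $a$ by $r$.
For $\Omega_n^\circ$, replace the first indices $0$ and $1$ by $2$. Thus a given
interval of length $k$ is a piece with probability $O(\theta^k)$, and (a) follows
by summation.

Since $r_{1,2}$ and $r_{2,2}$ are positive, $\PP(\cG_i)\ge c$. For $j\ge i+4$,
\[
  \frac{\PP(\cG_i\cap\cG_j)}{\PP(\cG_i)\PP(\cG_j)}
  =\frac{a_{2,j-i-4}\,a_{0,n}}{a_{1,n-i-2}\,a_{1,j-2}}=1+O(\theta^{j-i}),
\]
which proves (b). For (c), let $\alpha'$ and $\beta'$ be the nearest posts on
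either side of the interval. By (a), they lie within $K/2$ of it except with
probability $O(\theta^{K/2})$. Specify all the posts from $\alpha'$ to $\beta'$. In
both models, the two outer factors and the denominator of~\eqref{eq:renewal} then
combine into $C_0\omega^2\rho^{\beta'-\alpha'+1}(1+O(\theta^{K/2}))$. The other
factors depend only on relative positions.
\end{proof}

\subsection{Locality of the moves}

A DAG is \emph{good} if any $L$ consecutive positions contain a post. A move from
$D$ to $D^e$ is good if both DAGs are good. Since $D^e$ is uniform,
Lemma~\ref{lem:posts}(a) shows that all the moves from $D$ are good, except with
negligible probability.

A good move is \emph{silent} if it does not change the reachability relation.
Otherwise, the ends of $e$ are incomparable in the smaller of the two graphs, so
they lie in one piece of that graph. We call the interval of positions of this
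piece the \emph{site} of the move. A move and its inverse have the same site.

\begin{lemma}[Locality]\label{lem:local}
In a good move, every vertex outside the site keeps its ancestors and its
descendants. If $D$ is good, then $O(L^2)$ good moves from $D$ have a site that
meets a given interval of length $O(L)$. Moreover, for every $u:[n]\to\mathbb R$ and
every topological order $\sigma_1,\dots,\sigma_n$ of a good $D$,
\begin{gather}
  \sum_j\bigl(u(j)-u(p(D,\sigma_j))\bigr)^2\le L^2S(u),\label{eq:level}\\
  \sum_{e\ \mathrm{good}}\Bigl(\sum_v\bigl|u(p(D^e,v))-u(p(D,v))\bigr|\Bigr)^2
  \le CL^5S(u).\label{eq:jump}
\end{gather}
\end{lemma}

\begin{proof}
A vertex outside a piece is already comparable with all its vertices, through a
post. An edge added inside the piece therefore gives it no new relation. In a good
DAG, level and position differ by less than $L$, so only $O(L)$ vertices have
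their level in an interval of length $O(L)$. Both ends of $e$ have their level in
the site, which proves the second claim.

On an interval $J$ of fewer than $L$ positions, the squared oscillation of $u$ is
at most $L\,S(u|_J)$. Summing over the vertices of each piece
gives~\eqref{eq:level}. A move with site $J$ contributes at most $L^3S(u|_J)$
to~\eqref{eq:jump}, and each position lies in $O(L^2)$ sites.
\end{proof}

\section{Matrix encoding}\label{sec:matrix}

\subsection{The encoding}

We peel a DAG by Kahn's algorithm~\cite{Kahn} with random tie-breaking. Put the
sources in a queue, in uniformly random order. At step $i$, remove the head
$\sigma_i$ from the queue and from the graph. Then append the \emph{batch} of
vertices that have just become sources, again in uniformly random order.

Let $A$ be the strictly upper triangular matrix with $A_{ij}=1$ if
$\sigma_i\to\sigma_j$ is an edge and $A_{ij}=0$ otherwise. Following~\cite{PV}, let
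$b_j$ be the largest $i$ such that $A_{ij}=1$, or $0$ if there is none. We call $b$
the \emph{staircase} of $A$ and put $c_i=\#\{j:b_j=i\}$.

\begin{lemma}\label{lem:encoding}
If $D$ is uniform, then $\sigma$ is a uniform permutation and is independent of
$A$. The staircase ranges over the weakly increasing sequences with $0\le b_j<j$,
and
\[
  \PP(b)\ \propto\ \prod_{j=1}^n2^{\max(b_j-1,0)}\prod_{i=0}^{n-1}\frac1{c_i!}.
\]
Given $b$, the entries $A_{ij}$ with $i<b_j$ are independent fair bits.
\end{lemma}

\begin{proof}
The vertex $\sigma_j$ enters the queue at step $b_j$, so $b$ is weakly increasing.
Conversely, a topological order of $D$ with this property is produced exactly when
every batch is appended in the order it prescribes. This has probability
$\prod_i1/c_i!$. Every pair $(A,\sigma)$ with weakly increasing staircase thus has
probability $|\Omega|^{-1}\prod_i1/c_i!$, and all the claims follow.
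\end{proof}

When a post is at the head of the queue, it is alone in the queue. Consequently,
\begin{equation}\label{eq:indep}
  \parbox{.82\linewidth}{given $D$, each piece is ordered by an independent run
  of the peeling on the subgraph that it induces.}
\end{equation}

\subsection{Relaxation of the shape}

For a function $f$ on $\Omega$, we write $F(\sigma)=\EE[f(D)\mid\sigma]$ in the
rest of the paper.

\begin{theorem}\label{thm:fast}
For every $f$, we have $\EE\bigl(f(D)-F(\sigma)\bigr)^2\le55\,\cE(f)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: a process on staircases.}\quad
Put $h_i=c_0+\dots+c_i-i-1$, so that $c_i=h_i-h_{i-1}+1$ and $h_{-1}=h_{n-1}=0$.
The constraints $b_j<j$ become $h_i\ge0$. Let $w_0=1$ and $w_i=2$ for $i\ge1$.
Consider the continuous-time process in which, for $0\le i\le n-2$,
\[
  h_i\to h_i-1\ \text{ at rate } w_ic_i\one_{\{h_i\ge1\}},\qquad
  h_i\to h_i+1\ \text{ at rate } c_{i+1}.
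\]
The first transition, which we write $b\to b'$, raises from $i$ to $i+1$ the last
entry $b_j$ equal to $i$. By Lemma~\ref{lem:encoding},
\begin{equation}\label{eq:balance}
  \PP(b)\,w_ic_i=\PP(b')\,c'_{i+1},
\end{equation}
so the process is reversible.

Suppose that $h\le\tilde h$ pointwise. Wherever $h_i=\tilde h_i$, we have
$c_i\ge\tilde c_i$ and $c_{i+1}\le\tilde c_{i+1}$. The two processes can therefore
be coupled so as to remain ordered. We also have
$\tilde c_i\one_{\{\tilde h_i=0\}}\le c_i\one_{\{h_i=0\}}$, so the drift of
$x_i=\tilde h_i-h_i$ is at most
\[
  (x_{i+1}-x_i)-w_i(x_i-x_{i-1}).
\]
It follows that the drift of $V=\sum_i2^{-i/2}x_i$ is at most $-(3-2\sqrt2)V$. Every
state lies above $h=0$, so the distance to equilibrium decays at exponential rate
at least $3-2\sqrt2>1/6$. This bounds the spectral gap: for every function
$\varphi$ of the staircase,
\begin{equation}\label{eq:stair}
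  \Var\varphi\le6\sum_{b\to b'}\PP(b)\,w_ic_i\bigl(\varphi(b')-\varphi(b)\bigr)^2 .
\end{equation}

\medskip\noindent
\textbf{Step 2: comparison with toggles.}\quad
Fix $\sigma$, view $f$ as a function of $A$, and put $\varphi(b)=\EE[f\mid
b,\sigma]$. Consider a transition $b\to b'$ that raises $b_j$ from $i$ to $i+1$, and
let $A$ be uniform with staircase $b$. Let $A'$ be $A$ with the entry $(i+1,j)$ set
to $1$. Let $A''$ be $A'$ with the entry $(i,j)$ set to $0$, or $A''=A'$ if $i=0$. A
fair choice between $A'$ and $A''$ is uniform with staircase $b'$, so
\[
  \bigl(\varphi(b')-\varphi(b)\bigr)^2
  \le 2\,\EE\bigl(f(A')-f(A)\bigr)^2+\tfrac12\,\EE\bigl(f(A'')-f(A')\bigr)^2 .
\]
Both differences toggle an edge into $v=\sigma_j$. This vertex is the last of its
batch under $b$ and the first of its batch under $b'$. Let $c(v)$ be the size of
the batch of $v$, and let $\Gamma_v(D)=\sum_u(f(D^{(u,v)})-f(D))^2$. We insert the
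last bound into~\eqref{eq:stair}, use~\eqref{eq:balance} for its second term, and
average over $\sigma$:
\[
  \EE\Var(\varphi\mid\sigma)\le
  6\,\EE\sum_v c(v)\bigl(4\cdot\one_{\{v\text{ last}\}}
  +\tfrac12\one_{\{v\text{ first}\}}\bigr)\Gamma_v(D).
\]
Each batch is ordered uniformly, so $\EE[c(v)\one_{\{v\text{ last}\}}\mid D]=1$, and
likewise for ``first''. Since $\EE\sum_v\Gamma_v=2\cE(f)$, the right-hand side equals
$54\,\cE(f)$. Finally, the Efron--Stein inequality for the fair bits gives
$\EE\Var(f\mid b,\sigma)\le\frac12\cE(f)$.
\end{proof}

If $f$ is invariant under relabelling, then $F$ is constant. The chain on
isomorphism classes thus has relaxation time at most $55n^2$. Conversely, let $f$ be
the number of edges. Then $\cE(f)\le n^2/2$, while $\Var f\ge cn^2$ by
Lemma~\ref{lem:encoding}, because $b_j\ge j-L$ in a good DAG. This proves the last
sentence of Theorem~\ref{thm:main}.

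\subsection{Exchanging two labels}

Let $\sigma^i$ be obtained from $\sigma$ by exchanging $\sigma_i$ and $\sigma_{i+1}$.

\begin{lemma}\label{lem:swap}
For every $f$, we have
$\sum_{i<n}\EE\bigl(F(\sigma^i)-F(\sigma)\bigr)^2\le C\,\cE(f)$.
\end{lemma}

\begin{proof}
The event $\cG_i$ depends only on $A$. On this event, the two vertices of the piece
are not adjacent, so by~\eqref{eq:indep} their two orders are equally likely given
$D$. Hence $\EE[f\one_{\cG_i}\mid\sigma]$ takes the same value at $\sigma$ and at
$\sigma^i$. With $k_i(\sigma)=\Cov(f,\one_{\cG_i}\mid\sigma)$, this reads
\[
  \PP(\cG_i)\bigl(F(\sigma^i)-F(\sigma)\bigr)=k_i(\sigma)-k_i(\sigma^i).
\]
By Lemma~\ref{lem:posts}(b), the covariance matrix of the $\one_{\cG_i}$ has bounded
operator norm, so $\sum_ik_i(\sigma)^2\le C\Var(f\mid\sigma)$. We conclude with
$\PP(\cG_i)\ge c$ and Theorem~\ref{thm:fast}.
\end{proof}

\section{Asymptotics of the relaxation time}\label{sec:rel}

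\subsection{First bounds}

The Laplacian of adjacent transpositions on permutations of $m$ objects has
spectral gap $2-2\cos(\pi/m)$~\cite{Bacher}. For a uniform permutation $\sigma$ of
$m$ objects and any function $H$, we thus have
\begin{equation}\label{eq:AT}
  \Var H\le Cm^2\sum_{i<m}\EE\bigl(H(\sigma^i)-H(\sigma)\bigr)^2 .
\end{equation}
Together with Theorem~\ref{thm:fast} and Lemma~\ref{lem:swap}, this gives the first
of the two bounds
\begin{equation}\label{eq:first}
  \Var f\le Cn^2\cE(f),\qquad \kappa_n\le CL^5 .
\end{equation}
The second follows from~\eqref{eq:kappa} and~\eqref{eq:jump} with
$g(D,v)=\cos(\pi p(D,v)/n)$. So $\trel$ is already known up to logarithmic factors.
For a cutoff we need estimates that lose only a factor $1+o(1)$.

\subsection{The cost of crossing a spindle}

The next lemma says that a vertex function which rises by $1$ along a spindle of
length $m$ has energy at least about $\kappa_n/m$. We prove it by assembling
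translates of the function into a test function for~\eqref{eq:kappa}.

\begin{lemma}\label{lem:spindle}
Let $n^{1/10}\le m\le n^{2/3}$ and $\delta=m^{-1/10}$. For every vertex function $g$
on $\Omega^\circ_m$ and every $u:[m]\to\mathbb R$,
\[
  \kappa_n\bigl(u(m)-u(1)\bigr)^2\le(1+\delta)\,m\,\cE^\circ(g)+\delta\,mY,
  \qquad\text{where } Y=\|g-u\circ p\|^2+S(u).
\]
\end{lemma}

\begin{proof}
We may assume that $u(1)=0$ and $u(m)=1$. Truncating $g$ and $u$ to $[0,1]$ does not
increase the right-hand side, so we assume that they take their values there. Then
events of negligible probability cause negligible errors, which can be absorbed in
$Y\ge1/m$. By~\eqref{eq:first}, we may also assume that $\delta mY\le CL^5$. Let
$K=\lceil\sqrt m\rceil$.

\medskip\noindent
\textbf{Step 1: restriction to a window.}\quad
Let $K<r\le2K$ and let $B$ be uniform in $\Omega^\circ_m$. Let $W$ be its window over
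$[r,m-r]$, with end levels $\alpha,\beta$, and number the inner vertices of $W$
uniformly at random. For each value of $(\alpha,\beta)$, define the vertex function
\[
  \gamma_r(W,w)=\EE\bigl[g(B,w)\mid\alpha,\beta,W\bigr].
\]
By the substitution property, the change in $\gamma_r$ under a toggle of $W$ is the
conditional mean of the change in $g$ under the same toggle. Jensen's inequality
gives, on average over $(\alpha,\beta)$,
\begin{equation}\label{eq:jensen}
  \EE\,\cE^\circ(\gamma_r)\le\cE^\circ(g),\qquad
  \EE\,\|\gamma_r-u(\alpha+p)\|^2\le Y .
\end{equation}

Now let $0\le s\le n-m$. For a good $D\in\Omega_n$, let $W$ be its window over
$[s+r,s+m-r]$, with end levels $s+\alpha$ and $s+\beta$. Put
\[
  g_{r,s}(D,v)=
  \begin{cases}
    u(r) & \text{if } p(D,v)\le s+\alpha,\\
    \gamma_r(W,v) & \text{if $v$ is an inner vertex of $W$},\\
    u(m-r) & \text{if } p(D,v)\ge s+\beta,
  \end{cases}
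\]
and put $g_{r,s}=0$ if $D$ is not good. By Lemma~\ref{lem:posts}(c), the
bounds~\eqref{eq:jensen} hold for this window too, up to negligible errors.

\medskip\noindent
\textbf{Step 2: averaging over the boundary.}\quad
Fix $s$. Call a good move \emph{$r$-irregular} if it has a site that meets
$[s+r,s+r+L]$ or $[s+m-r-L,s+m-r]$, and \emph{$r$-regular} otherwise.

A regular move keeps the poles of the window and the sets of vertices before,
inside and after it. It changes $g_{r,s}$ only by toggling an edge of $W$.
By~\eqref{eq:jensen}, regular moves contribute at most $\cE^\circ(g)$ to
$\cE(g_{r,s})$, up to a negligible error.

For the irregular moves, let $u_r$ equal $u$ on $[r,m-r]$ and be extended by the
constants $u(r)$ and $u(m-r)$ on either side. Write $g_{r,s}=u_r(p-s)+\chi$. Apart
from the inner vertices of $W$, the function $\chi$ is non-zero at $O(L)$ vertices,
where $\chi^2\le L\,S(u)$. So $\|\chi\|^2\le CL^2Y$ by~\eqref{eq:jensen}. There are
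$O(L^2)$ irregular moves from each DAG, and their inverses are irregular. Their
contribution to $\cE(\chi)$ is therefore at most $CL^4Y$. Using~\eqref{eq:jump} for
the term $u_r(p-s)$, we see that irregular moves contribute at most $CL^5Y$ to
$\cE(g_{r,s})$.

Let $g_s=K^{-1}\sum_rg_{r,s}$. A given move is $r$-irregular for only $O(L)$ values
of $r$. By Cauchy--Schwarz, the average of the irregular increments thus has energy
at most $CLK^{-2}\cdot K\cdot L^5Y$. Hence
\begin{equation}\label{eq:step}
  \cE(g_s)\le\Bigl(1+\frac\delta2\Bigr)\cE^\circ(g)+\frac{CL^6}{\delta K}\,Y
  =\Bigl(1+\frac\delta2\Bigr)\cE^\circ(g)+o(\delta)\,Y .
\end{equation}

\medskip\noindent
\textbf{Step 3: summing the translates.}\quad
On good DAGs, $g_s$ is constant for $p\le s+K$ and for $p\ge s+m-K$. The two
constants differ by
\[
  h=\frac1K\sum_r\bigl(u(m-r)-u(r)\bigr)=1-O\bigl(\sqrt{KY}\bigr)=1-o(\delta).
\]
Let $G=\sum_{s=0}^{n-m}\sin(\pi s/n)\,g_s$. A good move changes each level by less
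than $L<K$, so at a given vertex it changes at most $m$ terms of this sum. By
Cauchy--Schwarz, and up to a negligible error,
\[
  \cE(G)\le m\cdot\frac n2\cdot\max_s\cE(g_s).
\]
On good DAGs we also have
$G(D,v)=\mathrm{const}-(hn/\pi)\cos(\pi p(D,v)/n)+O(m)$. The position of vertex $1$
is uniform and within $L$ of its level, so
$\Var G(D,1)=(1-o(\delta))\,n^2/(2\pi^2)$. Now~\eqref{eq:kappa} gives
$\kappa_n\le(1+o(\delta))\,m\max_s\cE(g_s)$, and~\eqref{eq:step} completes the proof.
\end{proof}

\subsection{Comparison with independent walks}

Let $N=\lceil n^{3/4}\rceil$ and $M=n/N$. Draw $\xi$ uniformly in $[N]^n$, and let
$\sigma$ list the labels $v$ by increasing $\xi_v$, with ties broken uniformly. Draw
$A$ independently as in Lemma~\ref{lem:encoding}, and let $D$ be the DAG encoded by
$(A,\sigma)$. Then $(D,\sigma)$ has the same law as before. Define
\[
  Tf(\xi)=\EE[f(D)\mid\xi].
\]
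Let $\xi^{v,a}$ be $\xi$ with $\xi_v$ replaced by $a$, and let $\Var_v$ denote the
variance in $\xi_v$ with the other coordinates fixed. For a function $\varphi$ on
$[N]^n$, put
\[
  \cV(\varphi)=\sum_v\EE\Var_v\varphi,\qquad
  \cW(\varphi)=\sum_v\frac1N\sum_{a<N}
  \EE\bigl(\varphi(\xi^{v,a+1})-\varphi(\xi^{v,a})\bigr)^2 .
\]
In one coordinate, these two forms have a common eigenbasis. Their non-zero
eigenvalues are $1$ and $4\sin^2(\pi j/2N)$ respectively, for $1\le j<N$.

\begin{lemma}\label{lem:compare}
For every $f$ on $\Omega_n$ and every integer $n'\in[\sqrt n,n^2]$,
\begin{align}
  \EE f^2-\EE(Tf)^2&\le CM^2\cE(f),\label{eq:T1}\\
  \cW(Tf)&\le CM^2\cE(f),\label{eq:T2}\\
  \cV(Tf)&\le(1+Cn^{-c})\,\frac{n^2}{\pi^2\kappa_{n'}}\,\cE(f).\label{eq:T3}
\end{align}
\end{lemma}

We shall use the following form of Bessel's inequality. If $\ell$ is a uniform
bijection between two sets of size $m\ge2$ and $H$ is a function of $\ell$, then
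\begin{equation}\label{eq:bessel}
  \sum_{j,v}\bigl(\EE[H\mid\ell(j)=v]-\EE H\bigr)^2\le\frac{m^2}{m-1}\Var H .
\end{equation}
Indeed, let $x_{jv}$ be the term in brackets and let $\Sigma$ be the left-hand side.
The rows and columns of $x$ sum to zero. So $\sum_jx_{j\ell(j)}$ has variance
$\Sigma/(m-1)$ and covariance $\Sigma/m$ with $H$, and Cauchy--Schwarz applies.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We may assume that $\EE f=0$. The labels with a given value of $\xi_v$ form a
\emph{block}, which fills an interval of positions. Given $\xi$, the blocks are
ordered uniformly and independently.

By Chernoff's bound, all block sizes lie within $Mn^{-1/10}$ of $M$, except with
negligible probability. The block sizes are independent of $(A,\sigma)$, and the
quantities $\Var(F\mid\xi)$, $S(u_v)$ and $\Delta_v^2$ below are at most
$n^{O(1)}\EE[f^2\mid\xi]$. The exceptional $\xi$ therefore contribute a negligible
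multiple of $\EE f^2$, hence of $\cE(f)$ by~\eqref{eq:first}. We ignore them.

\medskip\noindent
\textbf{Step 1: the first two bounds.}\quad
The left-hand side of~\eqref{eq:T1} is $\EE(f-F)^2+\EE\Var(F\mid\xi)$. The first term
is bounded by Theorem~\ref{thm:fast}. For the second, apply~\eqref{eq:AT} in each
block, then the Efron--Stein inequality across blocks, and then
Lemma~\ref{lem:swap}.

For a label $v$ whose block fills the interval $I$, put
\[
  u_v(j)=\EE[f\mid\xi,\sigma_j=v]\quad(j\in I),\qquad
  \Delta_v=u_v(\max I)-u_v(\min I).
\]
We have $u_v(j+1)-u_v(j)=\EE[F(\sigma^j)-F(\sigma)\mid\xi,\sigma_j=v]$. Jensen's
inequality and Lemma~\ref{lem:swap} give
\begin{equation}\label{eq:Su}
  \EE\sum_vS(u_v)\le CM\cE(f).
\end{equation}
Fix $v$ and all other coordinates of $\xi$. For $0\le a\le N$, let $y_a$ be the mean
of $F$ when $v$ is inserted just after all other labels $v'$ with $\xi_{v'}\le a$.
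Being last in block $a$ is the same as being first in block $a+1$. So for $\xi_v=a$,
the values of $u_v$ at the two ends of $I$ are $y_{a-1}$ and $y_a$. The average of
$u_v$ is $Tf(\xi)$, and hence
\[
  \Delta_v=y_a-y_{a-1},\qquad
  \max\bigl\{(Tf(\xi)-y_{a-1})^2,\,(Tf(\xi)-y_a)^2\bigr\}\le|I|\,S(u_v).
\]
With~\eqref{eq:Su}, this proves~\eqref{eq:T2}. Applying the Poincar\'e inequality of
the path to $y_1,\dots,y_N$, we also get
\[
  \cV(Tf)^{1/2}\le\frac1{2\sin(\pi/2N)}\Bigl(\EE\sum_v\Delta_v^2\Bigr)^{1/2}
  +CM\cE(f)^{1/2}.
\]
Since $NM=n$ and $\kappa_{n'}\le CL^5$, the bound~\eqref{eq:T3} will follow from
\begin{equation}\label{eq:Delta}
  \kappa_{n'}\,\EE\sum_v\Delta_v^2\le(1+Cn^{-c})M^2\cE(f).
\end{equation}

\medskip\noindent
\textbf{Step 2: a vertex function for each label.}\quad
Fix $\xi$. For a label $v$ and a position $j$ in its block, put
\[
  \phi_v(A,j)=\EE[f\mid\xi,A,\sigma_j=v]-\EE[f\mid\xi,A]+Tf(\xi).
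\]
Its mean over $A$ is $u_v(j)$. Apply~\eqref{eq:bessel} to $f-F$, for fixed $A$, in
each block. The projections on different blocks are orthogonal, so
Theorem~\ref{thm:fast} gives
\begin{equation}\label{eq:phi}
  \EE\sum_v\sum_j\bigl(\phi_v(A,j)-u_v(j)\bigr)^2\le CM\cE(f).
\end{equation}

Fix a block, with interval $I$ and size $m$. Let $\alpha,\beta$ be the end levels of
the window over $I$, and put $k=\beta-\alpha-1$. We keep only the event that
$\alpha$ and $\beta$ exist and lie within $L$ of the ends of $I$. Since $\Delta_v$
does not depend on $A$, this costs a factor negligibly close to $1$
in~\eqref{eq:Delta}. In the rest of this step we condition on $\xi,\alpha,\beta$.

Number the inner positions of the window by an independent uniform bijection
$\iota:[k]\to\{\alpha+1,\dots,\beta-1\}$. The window becomes a uniform element $B$ of
$\Omega_k^\circ$. For each label $v$ of the block, define the vertex function
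\[
  g_v(B,w)=\EE\bigl[\phi_v(A,\iota(w))\mid B\bigr].
\]
Let $\ell$ be the bijection that gives the label of each $w\in[k]$ and of each
position of $I$ which is not inner to the window. It is uniform and independent of
$(A,\iota)$. With $f^\circ(B,\ell)=\EE[f\mid B,\ell]$, we therefore have
\[
  g_v(B,w)=\EE[f^\circ\mid B,\ell(w)=v]-\EE[f^\circ\mid B]+Tf(\xi).
\]
By the substitution property and~\eqref{eq:indep}, given $\ell$, the spindle $B$ is
independent of the edges of $D$ outside the window. So the change in $f^\circ$ under
a toggle of $B$ is the conditional mean of the change in $f$ under the
corresponding toggle of $D$. Applying~\eqref{eq:bessel} to this change, for each $B$
and each toggle, gives
\begin{equation}\label{eq:gv}
  \sum_{v\text{ in the block}}\cE^\circ(g_v)\le\frac{m^2}{m-1}\cdot\frac12\,
  \EE\sum_{e\text{ in the window}}\bigl(f(D^e)-f(D)\bigr)^2 .
\end{equation}

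\medskip\noindent
\textbf{Step 3: summation.}\quad
Let $Y_v=\|g_v-u_v(\alpha+p)\|^2+S(u_v)$. By Jensen's inequality, the first term is
at most the conditional mean of $\sum_{\alpha<j<\beta}(\phi_v(A,j)-u_v(p(A,j)))^2$,
where $A$ is read as a DAG on $[n]$. Splitting this difference at $u_v(j)$ and
using~\eqref{eq:phi}, \eqref{eq:level} and~\eqref{eq:Su}, we obtain
\[
  \EE\sum_vY_v\le CL^2M\cE(f).
\]
Here the matrices $A$ that are not good contribute only a negligible multiple of
$S(u_v)$, because $u_v$ does not depend on $A$.

Since $k\sim n^{1/4}$, Lemma~\ref{lem:spindle} applies to $g_v$ and
$u_v(\alpha+\cdot)$, with $(n',k)$ in place of $(n,m)$ and with $\delta\sim
n^{-1/40}$. Moreover, $\Delta_v$ differs from $u_v(\beta-1)-u_v(\alpha+1)$ by at most
$C(L\,S(u_v))^{1/2}$, and $\kappa_{n'}L/\delta\le\delta M$. It follows that
\[
  \kappa_{n'}\Delta_v^2\le(1+Cn^{-1/40})\,M\,\cE^\circ(g_v)+Cn^{-1/40}M\,Y_v .
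\]
We sum over $v$ and take expectations. The windows of different blocks are
disjoint, so by~\eqref{eq:gv} the first terms total at most
$(1+Cn^{-1/40})M^2\cE(f)$. The second terms total at most
$Cn^{-1/40}L^2M^2\cE(f)$. This proves~\eqref{eq:Delta}.
\end{proof}

\subsection{Obtaining the constant by bootstrapping}

Let $0=\mu_1<\mu_2\le\cdots$ be the eigenvalues of $\cL$, so that $\trel=n^2/\mu_2$.
The Efron--Stein inequality gives $\Var Tf\le\cV(Tf)$. Adding~\eqref{eq:T1}
and~\eqref{eq:T3}, we find that for all $n'\in[\sqrt n,n^2]$,
\begin{equation}\label{eq:boot}
  \kappa_n\ \ge\ \frac{n^2\mu_2}{\pi^2}\ \ge\ (1-Cn^{-c})\,\kappa_{n'} .
\end{equation}
If $n\le n'\le n^2$, this also holds with $n$ and $n'$ exchanged, and so
$|\log\kappa_n-\log\kappa_{n'}|\le Cn^{-c}$. These errors are summable along
$n,n^2,n^4,\dots$ Hence $\log\kappa_n$ is a Cauchy sequence, and
\[
  \kappa_n=\kappa\bigl(1+O(n^{-c})\bigr)\qquad\text{for some }\kappa\in(0,\infty).
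\]
Taking $n'=n$ in~\eqref{eq:boot} proves the estimate for $\trel$ in
Theorem~\ref{thm:main}.

\section{The mixing time}\label{sec:mix}

In this section $\tau=n^2/\lambda_n$, so that
$\tau=(1+O(n^{-c}))\,n^4/(\pi^2\kappa)$.

\subsection{Upper bound}

The function $d_t$ takes its values in $[0,1]$ and is invariant under relabelling.
Put $t_0=55n^4$. By convexity of the distance, and then by Theorem~\ref{thm:fast} and
the bound $|\Omega|\le3^{n^2/2}$, we have for every starting state $D_0$
\[
  d_{t_0+t}(D_0)\le(P^{t_0}d_t)(D_0)\le\EE\,d_t(D)+|\Omega|^{1/2}e^{-n^2}
  =\EE\,d_t(D)+o(1).
\]
Averaging the inequality $4d_t(D)^2\le|\Omega|P^{2t}(D,D)-1$ over $D$ gives
\begin{equation}\label{eq:trace}
  4\bigl(\EE\,d_t(D)\bigr)^2\le\sum_{k\ge2}\Bigl(1-\frac{\mu_k}{n^2}\Bigr)^{2t}.
\end{equation}
Take $t=\lceil\tau(\frac12\log n+x)\rceil$ with $x\ge0$ fixed, and split the sum into
three ranges.

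The eigenvalues $\mu_k\ge1/55$ contribute at most $|\Omega|e^{-cn^2\log n}=o(1)$. This
includes the negative eigenvalues of $P$, which are at least $-1+2/n$.

By Theorem~\ref{thm:fast}, we have $\EE f^2\le55\,\cE(f)$ on the subspace $\{F=0\}$,
whose codimension is at most $n!$. So at most $n!$ eigenvalues are smaller than
$1/55$. Those among them that exceed $n^{-3/4}$ contribute at most
$n!\exp(-cn^{5/4})=o(1)$.

For the remaining eigenvalues, let $\eta=1/\log n$ and consider on $[N]^n$ the form
\[
  Q=(1-\eta)\lambda_n\cV+\eta\,c_1M^{-2}\cW .
\]
If the constant $c_1>0$ is small enough, \eqref{eq:T2} and~\eqref{eq:T3} give
$Q(Tf)\le(1+Cn^{-c})\cE(f)$. Suppose that $\mu_k\le n^{-3/4}$. On the span of the
first $k$ eigenfunctions, \eqref{eq:T1} gives $\EE(Tf)^2\ge(1-Cn^{-1/4})\EE f^2$, and
in particular $T$ is injective there. By the min-max principle, $\mu_k$ is at least
$1-Cn^{-c}$ times the $k$-th eigenvalue of $Q$.

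The form $Q$ is a sum of $n$ copies of a one-coordinate form. The non-zero
eigenvalues of that form are at least $(1-\eta)\lambda_n+c\eta j^2/n^2$, for
$1\le j<N$. Multiplied by $2t(1-Cn^{-c})/n^2$, they are at least
$\log n-2+x+cj^2$. The last range therefore contributes at most
\[
  \Bigl(1+\frac{e^{2-x}}n\sum_{j\ge1}e^{-cj^2}\Bigr)^n-1\le\exp(Ce^{-x})-1 .
\]
For $x$ large, this makes~\eqref{eq:trace} as small as we like. Hence
\begin{equation}\label{eq:upper}
  \tmix(\varepsilon)\le\tfrac12\tau\log n+O(n^4).
\end{equation}

\subsection{Lower bound}

Let $g$ be a vertex function with $\cL g(\cdot,v)=\lambda_ng(\cdot,v)$ and
$\|g\|^2=n$. We read $A$ as a DAG on $[n]$ and put $u(j)=\EE\,g(A,j)$. For
$f=g(\cdot,1)$, the function $F$ is $u$ evaluated at the position of the label $1$.
Theorem~\ref{thm:fast} and Lemma~\ref{lem:swap} therefore give
\begin{equation}\label{eq:profile}
  \EE\sum_j\bigl(g(A,j)-u(j)\bigr)^2=O(1/n),\qquad S(u)=O(1/n).
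\end{equation}
Since $\sum_ju(j)=0$, it follows that $u$ is bounded, and that
$\sum_ju(j)^2=n-O(1/n)$. Define
\[
  \Phi(D)=\sum_vu(v)\,g(D,v),\qquad \Psi(D)=\sum_vu(v)\,u(p(D,v)).
\]
The function $\Phi$ is an exact eigenfunction, and $\Psi$ is an approximation of it
whose increments we can control. Under $\nu$, the variables $g(D,v)$ are
exchangeable, centred and of variance $1$. Using $\sum_vu(v)=0$, we see that $\Phi$
has mean $0$ and variance at most $2n$.

We start the chain $(X_t)$ from $X_0=A$, that is, from a uniform DAG conditioned on
$\sigma$ being the identity. This law has density at most $n!$ with respect to $\nu$.
A uniform relabelling turns it into $\nu$, so the isomorphism class of $X_t$ has its
stationary law at all times. We have $\Var\Phi(X_0)=O(1)$ by~\eqref{eq:profile}, and
\begin{equation}\label{eq:mean}
  \EE\,\Phi(X_t)=(1-1/\tau)^t\sum_ju(j)^2 .
\end{equation}
Moreover $(\Phi-\Psi)^2\le n\sum_v(g(D,v)-u(p(D,v)))^2$, and this bound is invariant
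under relabelling. By~\eqref{eq:profile} and~\eqref{eq:level},
\begin{equation}\label{eq:close}
  \EE\bigl(\Phi(X_t)-\Psi(X_t)\bigr)^2=O(L^2)\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{lem:variance}
If $t\le\tau\log n$ is a multiple of $n$, then $\Var\Phi(X_t)=O(nL^7)$.
\end{lemma}

\begin{proof}
Write $t=ns$ and cut the time into $n$ periods of length $s$. Over one period, the
conditional mean of $\Phi$ is multiplied by a factor in $[0,1]$. The law of total
variance and~\eqref{eq:close} give
\begin{align*}
  \Var\Phi(X_t)
  &\le\Var\Phi(X_0)+\sum_{k=1}^n\EE\bigl(\Phi(X_{ks})-\Phi(X_{(k-1)s})\bigr)^2\\
  &\le O(nL^2)+3\,\EE\sum_{k=1}^n\bigl(\Psi(X_{ks})-\Psi(X_{(k-1)s})\bigr)^2 .
\end{align*}
It remains to bound the last sum.

Let $\psi(D,D')=\Psi(D')-\Psi(D)$ if $D$ and $D'$ are both good, and $\psi(D,D')=0$
otherwise. By~\eqref{eq:jump} and~\eqref{eq:profile}, for every $D$,
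\[
  \sum_e\psi(D,D^e)^2\le\Gamma,\qquad\text{where }\Gamma=CL^5/n .
\]
Let $\bar\psi(D)=n^{-2}\sum_e\psi(D,D^e)$, and put
\[
  \zeta_i=\psi(X_i,X_{i+1})-\bar\psi(X_i),\qquad
  \zeta_i^*=\psi(X_{i+1},X_i)-\bar\psi(X_{i+1}).
\]
Since $\psi$ is antisymmetric,
\begin{equation}\label{eq:LZ}
  2\psi(X_i,X_{i+1})=\zeta_i-\zeta_i^*+\bar\psi(X_i)-\bar\psi(X_{i+1}).
\end{equation}

Suppose first that the chain is started from $\nu$. Then the $\zeta_i$ are martingale
differences, and by reversibility the $\zeta^*_i$ are martingale differences in
reversed time. They are bounded by $2\sqrt\Gamma$, and their conditional variances are
at most $\Gamma/n^2$. Let $Z$ and $Z^*$ be the vectors in $\mathbb R^n$ formed by their
sums over the $n$ periods.

Freedman's inequality~\cite{Freedman} says that a martingale started at $0$, with
increments bounded by $b$ and total conditional variance at most $V$, exceeds $x$ with
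probability at most $\exp(-x^2/(2V+2bx))$. For a unit vector $y$, we apply it to
$\langle y,Z\rangle$ with $b=2\sqrt\Gamma$ and $V=s\Gamma/n^2=O(\Gamma n\log n)$. This
gives
\[
  \PP\bigl(\langle y,Z\rangle>nL\sqrt\Gamma\bigr)\le e^{-cnL},
\]
and the same holds for $Z^*$. The unit sphere has a $\frac12$-net of size at most
$5^n$. So the Euclidean norms of $Z$ and $Z^*$ are at most $2nL\sqrt\Gamma$, except
with probability $2\cdot5^ne^{-cnL}$.

For our starting law, this probability is multiplied by at most $n!$, and it remains
negligible. Also, $X_0,\dots,X_t$ are all good except with negligible probability,
since goodness is invariant under relabelling. Outside these two events,
summing~\eqref{eq:LZ} over each period and using $|\bar\psi|\le\sqrt\Gamma$ gives
\[
  \sum_{k=1}^n\bigl(\Psi(X_{ks})-\Psi(X_{(k-1)s})\bigr)^2\le Cn^2L^2\Gamma=O(nL^7).
\]
The exceptional events contribute negligibly because $\Psi=O(n)$.
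\end{proof}

Let $t$ be the largest multiple of $n$ below $\tau(\frac12\log n-8\log\log n)$.
By~\eqref{eq:mean}, the mean of $\Phi(X_t)$ is at least $c\sqrt n\log^8n$. By
Lemma~\ref{lem:variance}, its standard deviation is $O(\sqrt n\log^7n)$. Under $\nu$,
the function $\Phi$ is centred, with standard deviation $O(\sqrt n)$. By Chebyshev's
inequality, the distance between the law of $X_t$ and $\nu$ tends to $1$. Hence
$\max_Dd_t(D)\to1$, and
\[
  \tmix(\varepsilon)\ge\tfrac12\tau\log n-O(n^4\log\log n).
\]
Together with~\eqref{eq:upper}, this completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Conclusion and perspectives}

The toggle chain samples uniform labelled DAGs in polynomial time, with a cutoff at
$(1+o(1))\frac12\trel\log n$ steps, where $\trel$ is asymptotic to a constant times
$n^4$. This delay comes from the diffusion of the labels: the shape relaxes $n^2$
times faster. Diagnostics that ignore the labels cannot detect it, and a uniform
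relabelling of the output removes the need to wait for this diffusion.

\subsection*{Perspectives}

\paragraph{The constant}
We have no closed form for $\kappa$. It would be useful to have good numerical
bounds, and to know whether the error term $O(n^4\log\log n)$ can be reduced to
$O(n^4)$.

\paragraph{Mixing of the shape}
For isomorphism classes we have found the order of the relaxation time, but not that
of the mixing time. We expect the latter to be $n^2\log n$. A logarithmic Sobolev
version of Theorem~\ref{thm:fast} would give this upper bound.

\paragraph{Other moves and other densities}
Many implementations also allow an edge to be reversed. A reversal is a deletion
followed by an addition, so this changes the quadratic form by a bounded factor, and
the relaxation time remains $\Theta(n^4)$. Sparse DAGs, and DAGs with a prescribed
number of edges as in~\cite{PV}, are a different matter. Posts should be rare there,
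and finding the mixing time will require another decomposition.

\end{document}
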